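\documentclass[hidelinks,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\qmin}{q_{\min}}
\newcommand{\qmax}{q_{\max}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Tight Bounds for Multi-Product Personalized Pricing\\ without Substitution Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much profit a multi-product firm can lose by pricing along a single vector instead of personalizing its prices. Gallego and Berbeglia bound the ratio of the two profits by $1+\ln\rho$, where $\rho$ is the spread of the personalized prices relative to the vector. They need a condition on demand that can fail under quantity discounts and bundling. We remove it for all utility-maximizing customers whose spending does not fall with income. The exact worst-case ratio is then the root $\gamma\ge1$ of $\gamma=1+\ln\rho+\ln\gamma$, and no non-personalized price vector has a better guarantee. Without the restriction on income effects the ratio is unbounded. More generally, we find the exact ratio for every value of the spread, the average personalized price and the range of purchase sizes. This bound contains the earlier one and is strictly smaller in all but a boundary case under the earlier assumptions. As applications, we obtain the exact loss from linear pricing of up to $n$ units when $\rho\ge n$, and we show that the worst-case gain of subadditive bundle pricing over component pricing of $n$ items is $\ln n+\ln\ln n+1+o(1)$.
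\end{abstract}

\section{Literature Review and Summary of Contributions}

Charging different prices to different groups of customers is an old subject in economics \citep{pigou}, and detailed customer data have made it practical on a large scale. A firm that considers it faces two questions: how much is lost by posting one price list, and how simple can that list be?

For one product, \citet{malueg} bound the gain from personalization by the number of customer types, and \citet{bcw} bound it by two for concave profit functions with a common support. \citet{egh} give tight bounds in terms of summary statistics. Their bound in terms of the ratio of the largest to the mean valuation uses the same Lambert-type function $\gamma$ that appears below.

For several products there are two general results. \citet{gb}, extending \citet{bj}, show that personalized pricing earns at most $1+\ln\rho$ times the best profit along a positive vector $f$. They assume a comparison between demands, recalled below as A1. Their sufficient condition for it requires $f$-weighted demand to fall whenever any one price rises, which fails if a higher price for a small bundle sends customers to a larger one. \citet{ctt}, building on \citet{briest}, obtain the factor $2\ln(2\rho)$ for all quasi-linear customers without budgets; see also \citet{bhn}.

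In this paper we find the exact worst case when A1 is dropped. We allow complements, multi-unit purchases, budgets and non-negative income effects. Our bound is tight for every value of its parameters, and it remains tight when the firm may post an arbitrary price vector. It implies the main theorem of \citet{gb} and halves the leading constant of \citet{ctt}.

Two ingredients are borrowed. Integrating a customer's surplus along a ray of prices is the idea of \citet{ctt}. For quasi-linear customers, the upper bound $\gamma(\rho)$ is what their argument gives once its lowest scaling factor is optimized, and we claim no novelty for that step. The dependence on purchase sizes uses techniques from risk aggregation: the dual bound of \citet{ep} and the extremal couplings of \citet{ww} and \citet{wpy}. At integers $n\ge3$, our constant $c(n)$ is the constant of \citet{vw} for merging $n$ p-values by their harmonic mean. To our knowledge, the extension to income effects, the refined pricing bound, its tightness and the sharp constants in the applications are new.

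\section{Single Factor versus Personalized Pricing for Rational Customers}

We use the notation of \citet{gb}. There are $n$ products and a set $M$ of customer types with weights $\theta_j$. We allow a continuum of types, in which case sums over $M$ are integrals and all choices are assumed measurable. At the price vector $p$, type $j$ has demand $d^j(p)\ge0$, with components $d_{ij}(p)$, and yields profit $R_j(p):=p'd^j(p)$. Let $\bar p^j$, with components $\bar p_{ij}$, maximize $R_j$, and let $R:=\sum_j\theta_jR_j$. For a positive vector $f$, the personalized, non-personalized and single factor profits are
$$\bar\cR:=\sum_j\theta_jR_j(\bar p^j),\qquad \cR^*:=\sup_{p\ge0}R(p),\qquad \cR^f:=\sup_{q>0}R(qf).$$
Thus $\cR^f\le\cR^*\le\bar\cR$. We write $e$ for the vector of ones and use ``increasing'' and ``decreasing'' in the weak sense.

\medskip
\noindent{\bf Preview of the results}: Suppose that every $\bar p_{ij}/f_i$ lies in an interval of the form $[h,\exp(2)h]$. Under A1 the known guarantee is $\bar\cR\le3\cR^f$. For rational customers without A1, the exact constant is about $4.51$, where \citet{ctt} give $5.39$. It falls to about $3.69$ if no customer can make one purchase that is more than twice as large as another, and to $3$ if her possible purchases all have the same size.

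\medskip
\noindent{\bf Assumption 0 (A0)}: $0<\bar\cR<\infty$, and there are numbers $0<\qmin\le\qmax<\infty$ with $\qmin f\le\bar p^j\le\qmax f$ for all $j\in M$.

\medskip
Define
$$\rho:=\frac{\qmax}{\qmin},\qquad H(q):=\sum_j\theta_jf'd^j(qf),\qquad \bar h:=\sum_j\theta_jf'd^j(\bar p^j),\qquad \bar q:=\frac{\bar\cR}{\bar h}.$$
Then $R(qf)=qH(q)$. The number $\bar q\in[\qmin,\qmax]$ is the average price paid per unit of $f$ under personalized pricing. The assumption of \citet{gb} is the following.

\medskip
\noindent{\bf Assumption 1 (A1)}: $G(q):=\sum_j\theta_j\sum_if_id_{ij}(\bar p^j)\mathbf 1\{\bar p_{ij}\ge qf_i\}\le H(q)$ for all $q>0$.

\medskip
Our alternative to it is the standard model of consumer choice.

\medskip
\noindent{\bf Assumption 2 (A2)}: Each type is a population of customers, and $d^j$ is their average purchase. A customer has a compact set $X\subset\mathbb R^n_+$ of possible purchases containing $0$, a budget $w\ge0$, and an upper semicontinuous utility $U(x,y)$ that is strictly increasing in the money $y\ge0$ she keeps. She maximizes $U(x,w-p'x)$ over $x\in X$ with $p'x\le w$, breaking ties arbitrarily. Her spending is \emph{normal}: if $x$ is optimal at prices $qf$ and budget $w$, then for each budget $\tilde w\in[0,w]$ some optimal $\tilde x$ at the same prices has $f'\tilde x\le f'x$.

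\medskip
A2 says nothing about how products substitute for one another. Under A2, let $\kappa\in[1,\infty]$ be such that $f'x\le\kappa f'\tilde x$ for any two non-zero possible purchases $x,\tilde x$ of the same customer. The value $\kappa=\infty$ is always allowed. If each customer buys at most one unit of one product, we can take $\kappa=\max_if_i/\min_if_i$. Under A1 we set $\kappa:=1$.

The bound uses two functions. For $s\ge1$, let $\gamma(s)$ be the unique root $\gamma\ge1$ of
$$\gamma=1+\ln s+\ln\gamma .$$
It is strictly increasing, with $\gamma(1)=1$ and $\gamma(s)=\ln s+\ln\ln s+1+o(1)$ as $s\to\infty$. Since $g-1-\ln g$ is strictly increasing on $[1,\infty)$, a number $g\ge1$ satisfies $g\le\gamma(s)$ if and only if $g\le1+\ln(sg)$. Next, let
$$c(\kappa):=\inf_{z>1}\Big(1+\frac{\kappa}{z-1}\Big)\ln z,\qquad c(\infty):=\infty .$$
The Appendix shows that $c(\kappa)=\kappa$ for $1\le\kappa\le2$ and that $c(\kappa)$ grows like $\ln\kappa$.

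\begin{thm}\label{thm:main}
Suppose that A0 holds, together with either A1 or A2. Then
$$\bar\cR\le B\,\cR^f,\qquad\text{where}\qquad B:=\min\Big\{\gamma\Big(\frac{\qmax}{\bar q}\Big),\ c(\kappa)\frac{\bar q}{\qmin}\Big\}.$$
The largest value of $B$ over $\bar q\in[\qmin,\qmax]$ is
$$\beta(\rho,\kappa):=\min\big\{\gamma(\rho),\ 1+\ln\rho+\ln c(\kappa)\big\}.$$
\end{thm}

The proof rests on two integrated substitutes for A1.

\begin{lemma}\label{lem:int}
Under the assumptions of Theorem~\ref{thm:main},
\begin{align}
\int_a^{\qmax}H(q)\,dq&\ge\bar\cR-a\bar h&&\text{for }0<a\le\qmax,\label{eq:one}\\
\int_a^{b}H(q)\,dq&\ge(\qmin-a)\bar h&&\text{for }0<a<\qmin,\ \ b=a+\kappa(\qmin-a),\ \ \kappa<\infty.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Under A1, inequality \eqref{eq:one} follows from
$$\int_a^{\qmax}G(q)\,dq=\sum_j\theta_j\sum_id_{ij}(\bar p^j)(\bar p_{ij}-af_i)^+\ge\bar\cR-a\bar h.$$
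Inequality \eqref{eq:two} holds because $b=\qmin$ and $G=\bar h$ on $(0,\qmin]$.

Now assume A2 and fix a customer. Let $\bar p$ be her personalized price vector and $\bar x$ her purchase at $\bar p$. Put $r:=\bar p'\bar x$, $h:=f'\bar x$ and $u:=U(\bar x,w-r)$, and let $x(q)$ be her purchase at $qf$. The most money she can give up at prices $qf$ and still reach utility $u$ is
$$s(q):=\max\{w-y-qf'x:\ x\in X,\ y\ge0,\ U(x,y)\ge u\}.$$
The maximum is attained because the feasible set is non-empty and closed and $X$ is compact. As a maximum of affine functions with bounded non-positive slopes, $s$ is convex, decreasing and Lipschitz. Write $\dot s$ for its derivative. We claim three properties.

(a) \emph{$s(q)\ge r-qh$.} Indeed, $(\bar x,w-r)$ is feasible.

(b) \emph{$s(\qmax)\le0$.} Otherwise some feasible $(x,y)$ has $y<w-\qmax f'x\le w-\bar p'x$. Then $x$ is affordable at $\bar p$ and gives utility above $u$, contradicting the optimality of $\bar x$.

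(c) \emph{If $s(q)>0$ and $\dot s(q)$ exists, then $f'x(q)\ge-\dot s(q)\ge h/\kappa$.} Let $(x,y)$ attain $s(q)$, and let $\tilde w:=w-s(q)=y+qf'x\in[0,w]$. By normality, some $\tilde x$ that is optimal at prices $qf$ and budget $\tilde w$ has $f'\tilde x\le f'x(q)$. Put $\tilde y:=\tilde w-qf'\tilde x$. Since $x$ is affordable with budget $\tilde w$, we have $U(\tilde x,\tilde y)\ge U(x,y)\ge u$. The affine function $\tau\mapsto w-\tilde y-\tau f'\tilde x$ therefore lies below $s$, and it touches $s$ at $q$. Hence $-\dot s(q)=f'\tilde x$. If $\tilde x$ were zero, this affine function would be a positive constant, contradicting (b). So $\tilde x\ne0$ and $f'\tilde x\ge h/\kappa$.

By (c), $\int_a^bf'x(q)\,dq\ge s(a)^+-s(b)^+$ whenever $0<a\le b$. For $b=\qmax$ this is at least $r-ah$, by (a) and (b). Averaging over customers gives \eqref{eq:one}.

Now take $a$ and $b$ as in \eqref{eq:two}. If $s(b)\le0$, the integral is at least $r-ah\ge(\qmin-a)h$. If $s(b)>0$, then $s>0$ on $[a,b]$, and by (c) the integral is at least $(b-a)h/\kappa=(\qmin-a)h$. Averaging gives \eqref{eq:two}.
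\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:one}, $\cR^f>0$. Let $g:=\bar\cR/\cR^f$. Since $B\ge1$, we may assume $g>1$. We use $H(q)\le\cR^f/q$ in both parts of Lemma~\ref{lem:int}.

Taking $a=\cR^f/\bar h=\bar q/g$ in \eqref{eq:one} gives $g-1\le\ln(g\,\qmax/\bar q)$, so $g\le\gamma(\qmax/\bar q)$. If $\kappa<\infty$ and $z>1$, take $a=\kappa\qmin/(z-1+\kappa)$ in \eqref{eq:two}. Then $b=za$, and
$$\cR^f\ln z\ge\frac{z-1}{z-1+\kappa}\,\qmin\bar h .$$
Optimizing over $z$ gives $\qmin\bar h\le c(\kappa)\cR^f$, that is, $g\le c(\kappa)\bar q/\qmin$. Hence $g\le B$.

For the second statement write $c=c(\kappa)$. Clearly $B\le\gamma(\rho)$. Also, $1\le B\le\gamma(\qmax/\bar q)$ gives $B\le1+\ln(B\qmax/\bar q)\le1+\ln(c\rho)$. So $B\le\beta(\rho,\kappa)$. If $\gamma(\rho)\le c$, then $B=\gamma(\rho)$ at $\bar q=\qmin$. Otherwise $c\le1+\ln(c\rho)\le c\rho$, so $\bar q=\qmin(1+\ln(c\rho))/c$ lies in $[\qmin,\qmax]$. There both terms of $B$ equal $1+\ln(c\rho)$.
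\end{proof}

The proof does not use the optimality of $\bar p^j$, so the bound holds against any benchmark prices that satisfy A0. Under A2 it does use multipliers $q<\qmin$, and the firm must be free to choose them. The factor $2\ln(2\rho)$ corresponds to the choice $a=\qmin/2$ in \eqref{eq:one}.

\begin{cor}
Under A0 and A1, $B\le1+\ln\rho$, with strict inequality unless $\bar q=(1+\ln\rho)\qmin$.
\end{cor}

\begin{proof}
Here $c(\kappa)=1$. Both terms of $B$ equal $1+\ln\rho$ at the stated value of $\bar q$. The first is strictly decreasing in $\bar q$ and the second is strictly increasing.
\end{proof}

We turn to tightness. In all our examples, indifferent customers choose the option with the highest payment.

\begin{thm}\label{thm:tight}
Fix $0<\qmin\le\bar q\le\qmax$, $\kappa\in[1,\infty]$ and $n\ge2$. There are two instances with $n$ products, $f=e$ and quasi-linear customers that satisfy A0 and A2 with these parameters and have $\bar\cR=B\cR^f$. In the first, $\cR^*\le\cR^f+\bar\cR/n$. In the second, $\cR^*\ge\rho^{-1/(n-1)}\bar\cR$.
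\end{thm}

Letting $n\to\infty$ shows that $B$ is the best possible constant in each of
$$\bar\cR\le B\cR^f,\qquad \bar\cR\le B\cR^*,\qquad \cR^*\le B\cR^f.$$
The same holds for $\beta(\rho,\kappa)$ when $\bar q$ is not specified. The proof splits an equal-revenue market into customers by means of the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:split}
Let $0<t\le T$, and let $V=\min(t/Z,T)$ with $Z$ uniform on $(0,1)$. Suppose that $t\ge1/c(\kappa)$ and $\mathbb EV=t(1+\ln(T/t))\ge1$. Then the law of $V$ is a mixture of laws that each have mean at least $1$ and mass at least $1/\kappa$ at the top of their support.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Scale so that $\qmin=1$ and $\qmax=\rho$. Put $t:=\bar q/B$ and $T:=t\exp(B-1)$. Then $\mathbb EV=tB=\bar q\ge1$. The two terms of $B$ give $T\le\rho$ and $t\ge1/c(\kappa)$, respectively, so Lemma~\ref{lem:split} applies.

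Each customer is her own type and draws a law $\pi$ from the mixture. Let $Q$ be its decreasing quantile function on $(0,1)$, let $v(\eta):=\int_0^\eta Q$, and let $\mu:=v(1)\in[1,\rho]$ be its mean. She also has a favorite product and a non-empty set of other products, her fallbacks. Her budget is $\rho$, and she has three kinds of options:
\begin{itemize}
\item buy nothing;
\item buy one unit of her favorite, which is worth $\mu$;
\item buy $\eta\in[1/\kappa,1]$ units of one fallback, which are worth $v(\eta)$.
\end{itemize}
Her utility is the worth of her purchase plus the money she keeps, so A2 holds by Proposition~\ref{prop:normal} below.

Price her favorite at $\mu$ and all other products at $\rho$. No option gives positive surplus, since $v(\eta)\le\rho\eta$. She buys one unit and pays $\mu$. No option is worth more than $\mu$, so these prices are optimal. Thus $\bar h=1$ and $\bar\cR=\mathbb EV=\bar q$.

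At prices $qe$, the largest maximizer of $v(\eta)-q\eta$ over $[0,1]$ is $\eta_q=\pi([q,\infty))$. It is either $0$ or at least $1/\kappa$, so she buys $\eta_q$ units. Hence $H(q)=\mathbb P(V\ge q)$ and $\cR^e=t=\bar\cR/B$.

In the first instance, the favorite is uniformly distributed and independent of $\pi$, and all other products are fallbacks. Given any $p\ge0$, fix a cheapest product $k$ and let $q=p_k$. A customer whose favorite is not $k$ can obtain the worth of each of her options by buying the same quantity of $k$. She therefore pays $q\eta_q$, which is at most $t$ on average. The remaining fraction $1/n$ of customers pay at most $\bar q$ on average. Hence $R(p)\le\cR^e+\bar\cR/n$.

In the second instance, let $p_i:=\rho^{(i-1)/(n-1)}$ for $1\le i\le n$. The only fallback is product $n$, and the favorite is the largest $i\le n-1$ with $p_i\le\mu$. At $p$ the fallback gives no positive surplus, so the customer pays at least $p_i\ge\rho^{-1/(n-1)}\mu$.
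\end{proof}

When $\kappa=\infty$ no splitting is needed. In particular, take two products and a single customer, who values one unit of the first at $1$ and $\eta\le1$ units of the second at $\int_0^\eta\min\{\rho,1/(\gamma(\rho)\tau)\}\,d\tau$, and who buys only one of them. Then $\bar p=(1,\rho)$ and $\cR^*=\gamma(\rho)\cR^e$. So without A1 the bound $1+\ln\rho$ fails for every $\rho>1$.

\begin{prop}\label{prop:normal}
Spending is normal for every $f$ if $U(x,y)=v(x)+\phi(y)$ with $\phi$ concave. If normality is deleted from A2, then $\cR^*/\cR^f$ is unbounded for every fixed $\rho>1$.
\end{prop}

The first part covers quasi-linear customers with or without a binding budget. The second part shows that rationality alone gives no guarantee. The proof is in the Appendix.

\section{Clustering Customer Types}

For a finite set of types, let $p^H_i:=\max_j\bar p_{ij}$, $p^L_i:=\min_j\bar p_{ij}$ and $\rho^*:=\max_ip^H_i/p^L_i$. The robust factor $f^*_i:=\sqrt{p^L_ip^H_i}$ of \citet{gb} satisfies A0 with $\rho=\rho^*$. They also propose to partition the types into clusters $M_1,\dots,M_K$, each priced along its own robust factor. If A2 holds for these factors, Theorem~\ref{thm:main} shows that personalized pricing earns at most $\max_k\gamma(\rho^*(M_k))$ times as much. The next result shows that, with many products, no method of clustering or pricing can guarantee more than the robust factor does with a single cluster.

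\begin{cor}
For every $\rho\ge1$ and $n\ge2$ there is an instance with $n$ products, $n$ quasi-linear types and $\rho^*=\rho$ in which any $K$ clusters, each with an arbitrary price vector, earn at most $\big(1/\gamma(\rho)+K/n\big)\bar\cR$.
\end{cor}

\begin{proof}
Use the first instance of Theorem~\ref{thm:tight} with $\kappa=\infty$ and $\bar q=\qmin=1$, and let $\pi$ be the law of $V$ for every customer. Types differ only in their favorite, $\bar\cR=1$ and $\rho^*=\rho$. Fix a cheapest product in each cluster's price vector. At most $K$ types have that product as their favorite, and they pay at most $1$. Every other type pays at most $t=1/\gamma(\rho)$.
\end{proof}

\section{Applications}

We now revisit the four applications considered by \citet{gb}.

\subsection{Linear Demands}

Suppose that type $j$ maximizes $(u^j-p)'x-x'S_jx$ over $x\ge0$, with $S_j$ positive definite. Her purchases at non-negative prices lie in a compact set, so Proposition~\ref{prop:normal} applies. Under A0, therefore, $\bar\cR\le\gamma(\qmax/\bar q)\cR^f\le\gamma(\rho)\cR^f$ for every positive $f$. No sign condition on the cross-price effects is needed, so the products may be complements.

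\subsection{Latent Class MNL}

Let $d_{ij}(p)=W_{ij}(p_i)/(1+\sum_kW_{kj}(p_k))$, where $W_{ij}(p_i)=\exp(a_{ij}-b_{ij}p_i)$ and $b_{ij}>0$. If $b_{ij}$ does not depend on $i$, each type is a population of quasi-linear customers, and Theorem~\ref{thm:main} holds for every $f$ with $\kappa=\max_if_i/\min_if_i$. Product-dependent sensitivities can violate normality. For general $f$ the exact guarantee is then linear in $\rho$.

\begin{prop}
In the latent class MNL model with arbitrary sensitivities, A0 implies $\bar\cR\le\rho\,\cR^f$. The constant cannot be improved, even with one type and two products.
\end{prop}

\begin{proof}
Fix a type and drop its index. We have $R(p)\ge\lambda$ if and only if $\sum_i(p_i-\lambda)W_i(p_i)\ge\lambda$. Maximizing term by term shows that the optimal profit $r$ and the optimal prices satisfy $\bar p_i=r+1/b_i$ and $\sum_iW_i(\bar p_i)/b_i=r$. The vector $p=\qmin f$ lies between $\bar p/\rho$ and $\bar p$, so
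$$\sum_i(p_i-r/\rho)W_i(p_i)\ge\sum_i\frac{W_i(\bar p_i)}{\rho b_i}=\frac r\rho .$$
Thus $\qmin f$ earns at least a fraction $1/\rho$ of the optimal profit from every type.

For tightness let $1/\rho<\sigma'<\sigma<1$, $W_1=\exp(L(1-p_1))$ and $W_2=\exp(L^2(\sigma-p_2))$, and let $L\to\infty$. Then $r\to1$, $\bar p\to(1,1)$ and $\bar p_1\ge\bar p_2$. Take $f=(\bar p_1,\bar p_2/\rho)$, so that $\qmin=1$ and $\qmax=\rho$. Product 2 earns at most $\sup_{p_2}p_2\min(1,W_2)$, which tends to $\sigma$.

The profit from product 1 tends to zero uniformly along $p=qf$. Indeed, if $p_2\le\sigma'$, then $p_1$ is bounded and $d_1\le\exp(L-L^2(\sigma-\sigma'))$. If $p_2>\sigma'$, then $p_1\ge\rho\sigma'>1$ and $p_1d_1\le p_1\exp(L(1-p_1))$. Hence $\liminf\bar\cR/\cR^f\ge1/\sigma$, and $\sigma$ can be taken close to $1/\rho$.
\end{proof}

\subsection{Linear versus Non-Linear Personalized Pricing}

Let product $i\le n$ be a package of $i$ units of one good, and let each customer buy at most one package. The factor $f_i=i$ gives linear pricing, and $\rho$ bounds the ratio of the largest to the smallest personalized price per unit. The lower bounds here and in the next subsection use the following coupling. It is due to \citet{wpy}, and we derive it in the Appendix.

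\begin{lemma}\label{lem:mix}
For each integer $n\ge2$ there are random variables $V_1,\dots,V_n$ with $\mathbb P(V_i\ge x)=\min\{1,1/(c(n)x)\}$ for all $x>0$ and $V_1+\dots+V_n\ge n$ almost surely.
\end{lemma}

\begin{cor}
Under A0 and A2, personalized non-linear pricing earns at most $\beta(\rho,n)$ times the profit of the best linear price. For $n\ge2$ and $\rho\ge n$, the worst-case ratio is exactly
$$1+\ln\rho+\ln c(n),$$
and it is attained by quasi-linear customers with decreasing marginal values.
\end{cor}

\begin{proof}
The bound is Theorem~\ref{thm:main} with $\kappa=n$. For tightness, let each customer's marginal values be the numbers $\min(V_i,\rho)$ in decreasing order, and let $v_i$ be the sum of the first $i$ of them. Since $\rho\ge n$, truncation preserves $v_n\ge n$. Hence $1\le v_i/i\le\rho$ for all $i$. The personalized prices $\bar p_i=v_i$ extract all of $v_n$, so they are optimal. With $t=1/c(n)$ we get $\bar\cR=nt(1+\ln(\rho/t))$. The linear price $q$ earns $nq\,\mathbb P(\min(V_1,\rho)\ge q)$, whose maximum is $nt$.
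\end{proof}

For example, with at most two units the exact ratio is $1+\ln(2\rho)$ for all $\rho\ge2$.

\subsection{Component Pricing versus Bundle Pricing}

Now let the products be the non-empty subsets $S$ of $n\ge2$ items. Customers are quasi-linear, with monotone valuations drawn from an arbitrary distribution, and each buys at most one bundle. If customers can combine purchases and discard items, the effective bundle prices $p(S)$ are monotone and subadditive.

Let $\Gamma_n$ be the supremum, over distributions and positive price functions of this kind, of the ratio of their profit to the best profit from component pricing. \citet{ctt} prove $\Gamma_n\le2\ln(2n)$ and a lower bound of order $\ln n$. For pure bundling with additive valuations, the order $\ln n$ is due to \citet{hn}. We determine $\Gamma_n$ up to a vanishing additive error.

\begin{cor}
We have $c(n)\le\Gamma_n\le\gamma(n)$, and hence
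$$\Gamma_n=\ln n+\ln\ln n+1+o(1).$$
The worst-case ratio of pure bundling to component pricing is exactly $c(n)$ for every $n\ge2$.
\end{cor}

\begin{proof}
Given $p$, let $f(S):=\sum_{i\in S}p(\{i\})$, as in \citet{ctt}. Every $qf$ is a component pricing, and $f(S)/n\le p(S)\le f(S)$. Theorem~\ref{thm:main} with benchmark $p$ gives $\Gamma_n\le\gamma(n)$.

Pure bundling at price $P$ has the same profit as the constant function $p(S)=P$, under which every buyer may be taken to choose all the items. With $f(S)=|S|$ we then have $\bar q=\qmin=P/n$ and $\kappa=n$. Theorem~\ref{thm:main} bounds the ratio by $c(n)$.

For the lower bound, take additive valuations with the item values of Lemma~\ref{lem:mix}. Pure bundling at price $n$ earns $n$. Any component pricing earns at most $1/c(n)$ per item. Finally, the Appendix shows that $c(n)\ge\ln n+\ln\ln n+1-o(1)$.
\end{proof}

For $n=100$ this gives $7.45<\Gamma_n<7.64$, while $2\ln(2n)\approx10.6$.

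\section{Conclusions and Future Research}

For rational customers with normal spending, single factor pricing needs no condition on substitution. Dropping that condition raises the worst-case ratio from $1+\ln\rho$ by exactly $\ln\min\{\gamma(\rho),c(\kappa)\}$. Three finer questions remain open. Our bound on $\bar\cR/\cR^f$ is attained for every $n\ge2$, but the bound on $\bar\cR/\cR^*$ is shown to be tight only as $n\to\infty$. We have not determined the exact loss from linear pricing when $\rho<n$. We also do not know whether $\Gamma_n=c(n)$ for each $n$.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
At prices $qf$, let $x$ be optimal with budget $w$ and let $\tilde x$ be optimal with budget $\tilde w\le w$. Let $z$ and $\tilde z$ be their costs. If $\tilde z\le z$ we are done. Otherwise both purchases are affordable with both budgets, and concavity gives
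$$v(\tilde x)-v(x)\le\phi(w-z)-\phi(w-\tilde z)\le\phi(\tilde w-z)-\phi(\tilde w-\tilde z).$$
So $x$ itself is optimal with budget $\tilde w$.

For the second part let $0<\epsilon<1/\rho$ and $f=(1,\epsilon)$. A single customer obtains net utility $0$ from buying nothing, $1-p_1$ from product 1 and $\rho-p_2/\epsilon$ from product 2. The prices $(1,\rho\epsilon)$ are optimal and earn $1$. Along $qf$ she always prefers product 2 to product 1, so $\cR^f=\rho\epsilon$. Now let $\epsilon\to0$.
\end{proof}

\paragraph{The function $c$ and two families of pairs.}
As an infimum of increasing affine functions, $c$ is increasing and concave, and it is continuous on $[1,\infty)$. Fix $1\le\kappa<\infty$. Let $\nu$ be the measure with density $x^{-2}$ on $(0,\infty)$. The mean of a finite measure is the mean of its normalization. For $z>1$ put
$$a(z):=\frac{z-1}{z\ln z}=\int_0^1z^{-\tau}d\tau,\qquad b(z):=za(z)=\int_0^1z^{\tau}d\tau .$$
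As $z$ grows, $a(z)$ decreases from $1$ to $0$ and $b(z)$ increases from $1$. Since $1/a(z)-1/b(z)=\ln z$, the restriction of $\nu$ to $[a(z),b(z)]$ has mean one. The function
$$\lambda(z):=\frac{1-a(z)}{b(z)-a(z)}=\frac{z\ln z-z+1}{(z-1)^2}=\int_0^1\frac{1-\tau}{1+\tau(z-1)}\,d\tau$$
decreases strictly from $1/2$ to $0$. The expression minimized in $c(\kappa)$ has derivative $(1-\kappa\lambda(z))/z$.

If $\kappa\le2$, it follows that $c(\kappa)=\kappa$, and we set $a=b=z^*=1$. If $\kappa>2$, the minimum is at the root $z^*$ of $\lambda(z^*)=1/\kappa$, and we set $a=a(z^*)$ and $b=b(z^*)$. In both cases
\begin{equation}\label{eq:ab}
b+(\kappa-1)a=\kappa,\qquad c(\kappa)=\ln z^*+\frac\kappa b=\frac1a+\frac{\kappa-1}b=\frac\kappa{ab},\qquad b\ge(\kappa-1)a .
\end{equation}
For $\kappa>2$, substituting $\kappa-1=(b-1)/(1-a)$ turns the last inequality into $1/a+1/b\ge2$. This is the standard inequality $\ln z\ge2(z-1)/(z+1)$ at $z=z^*$.

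By \eqref{eq:ab}, $\kappa(1-a)\le b\le\kappa$ and $z^*=b^2c(\kappa)/\kappa$. Hence $c(\kappa)\ge1+\ln\kappa+\ln c(\kappa)+2\ln(1-a)$. Since $a\to0$ as $\kappa\to\infty$, we obtain
$$c(\kappa)\ge\ln\kappa+\ln\ln\kappa+1-o(1).$$
Taking $z=\kappa\ln\kappa$ in the definition of $c$ gives the matching upper bound.

\emph{Inner pairs.} The restriction of $\nu$ to $[a,b]$ is the integral over $z\in(1,z^*)$ of the two-point measures
$$-\frac{\dot a(z)}{a(z)^2}\,\delta_{a(z)}+\frac{\dot b(z)}{b(z)^2}\,\delta_{b(z)},$$
where $\delta_x$ is the unit mass at $x$. Differentiating $\int_{a(z)}^{b(z)}(x-1)\,d\nu(x)=0$ shows that each of them has mean one. The fraction of its mass at $b(z)$ is therefore $\lambda(z)\ge1/\kappa$.

\emph{Outer pairs.} For $0\le\xi<1/b$ put
$$x_+(\xi):=\frac1{1/b-\xi},\qquad x_-(\xi):=\frac1{1/a+(\kappa-1)\xi}.$$
The map $x_+$ carries $d\xi$ to $\nu$ on $[b,\infty)$. By \eqref{eq:ab}, the map $x_-$ carries $(\kappa-1)\,d\xi$ to $\nu$ on $(1/c(\kappa),a]$. The function $x_++(\kappa-1)x_-$ is convex. At $\xi=0$ it has value $\kappa$ and derivative $b^2-(\kappa-1)^2a^2\ge0$. Hence
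\begin{equation}\label{eq:outer}
x_+(\xi)+(\kappa-1)x_-(\xi)\ge\kappa\qquad\text{for }0\le\xi<1/b .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
If $\kappa=\infty$, use the law of $V$ itself, and if $t\ge1$, use point masses. So let $\kappa<\infty$ and $t<1$. We make two reductions.

First, we may assume $\mathbb EV=1$. Let $T_0\in(1,T]$ be the cap that gives mean one, and suppose the lemma holds for $T_0$. In each component, move the atom at $T_0$, if there is one, to $\min(T_0/Z',T)$, where $Z'$ is an independent uniform variable. This preserves both required properties and yields the law with cap $T$.

Second, we may assume $c(\kappa)=1/t$. Indeed, $c$ is continuous with $c(1)=1<1/t$, and lowering $\kappa$ strengthens the conclusion. In particular $\kappa>1$.

The law of $V$ is $t$ times the measure $\nu|_{[t,T)}+\delta_T/T$. With cap $b$ in place of $T$, this measure would consist of the inner pairs and the measures $[\delta_b+(\kappa-1)\delta_{x_-(\xi)}]\,d\xi$. Its mean would be at most one, because $x_-\le a$. The mean is strictly increasing in the cap, so $T\ge b$.

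The inner pairs have the required properties. What remains is
$$\omega:=\int_0^{1/b}\big[\delta_{\min(x_+(\xi),T)}+(\kappa-1)\delta_{x_-(\xi)}\big]\,d\xi,$$
which has mean one. The pairs that are cut off at $T$ may have mean below one, so we exchange some of their low values with those of the other pairs.

Let $\xi_T:=1/b-1/T$, so that $x_+(\xi_T)=T$. For $\xi\le\xi_T$ put $x_0(\xi):=(\kappa-x_+(\xi))/(\kappa-1)$, and write $x_T:=x_0(\xi_T)$. By \eqref{eq:outer}, $x_T\le x_0(\xi)\le x_-(\xi)$. Let $\Pi$ be the law of $x_-(\xi)$ for $\xi$ uniform on $(\xi_T,1/b)$, and let $m_\Pi$ be its mean. Since $\omega$ has mean one,
\begin{equation}\label{eq:balance}
\int_0^{\xi_T}\big(x_-(\xi)-x_0(\xi)\big)\,d\xi=\frac{x_T-m_\Pi}T .
\end{equation}
In particular $m_\Pi\le x_T$. Also $m_\Pi<x_-(\xi)$ for $\xi\le\xi_T$, because $x_-$ is strictly decreasing. Thus
$$\alpha(\xi):=\frac{x_-(\xi)-x_0(\xi)}{x_-(\xi)-m_\Pi}\in[0,1].$$
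The denominator is at least $x_T-m_\Pi$, so \eqref{eq:balance} gives $A:=\int_0^{\xi_T}\alpha(\xi)\,d\xi\le1/T$. (If $x_T=m_\Pi$, then $\alpha=0$ almost everywhere.)

For each $\xi<\xi_T$, the measure
$$\delta_{x_+(\xi)}+(\kappa-1)\big[(1-\alpha(\xi))\delta_{x_-(\xi)}+\alpha(\xi)\Pi\big]$$
has mean one and a fraction $1/\kappa$ of its mass at the top. Subtracting the integral of these measures from $\omega$ leaves
$$\frac1T\delta_T+(\kappa-1)\Big[\int_0^{\xi_T}\alpha(\xi)\delta_{x_-(\xi)}\,d\xi+\Big(\frac1T-A\Big)\Pi\Big].$$
This measure is non-negative and has total mass $\kappa/T$, of which a fraction $1/\kappa$ is at the top. It has mean one by subtraction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We use the following theorem of \citet{ww}. If a law on $[a,b]$ has a monotone density and its mean $\mu$ satisfies $a+(b-a)/n\le\mu\le b-(b-a)/n$, then there are $n$ random variables with this law whose sum is the constant $n\mu$.

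Take $\kappa=n$ and $t=1/c(n)$. For $n\ge3$, the theorem applies to the normalized restriction of $\nu$ to $[a,b]$, since its mean is $1=a+(b-a)/n$. With probability $t(1/a-1/b)$, which is zero for $n=2$, draw $(V_1,\dots,V_n)$ from the resulting coupling. By \eqref{eq:ab} the remaining probability is $tn/b$. In that event, draw $\xi$ uniformly from $(0,1/b)$, give the value $x_+(\xi)$ to one uniformly chosen coordinate, and give $x_-(\xi)$ to the others. Each $V_i$ has law $t\nu|_{[t,\infty)}$, and the sum is at least $n$ by \eqref{eq:outer}.
\end{proof}

\end{document}
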